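\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lief}{\mathfrak{f}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
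\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Sharp regularity for dilated curves]{The sharp regularity for equidistribution of dilated curves on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kra, Shah, and Sun proved that the polynomial dilates of a curve equidistribute on a nilmanifold if the curve has irrational tangents and sufficiently many derivatives. For every nilmanifold and every family of dilations, we determine exactly how much regularity is needed. The answer is a rational number $r\geq 1$: class $C^r$ suffices, and when $r>1$ no weaker modulus of continuity does. For scalar dilations $r$ is the Engel length of the Lie algebra, and for Carnot dilations it is the nilpotency class. For dilations without constant term, we also show that the condition on the tangents is necessary in the Gevrey class of order $2$, so that in this class equidistribution is decided on the abelianization. Both of these statements fail in every larger Gevrey class.
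\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limiting distributions of dilated curves}
A flash of light at a point of a flat torus produces a circular front, which spreads evenly over the torus as time passes. Randol~\cite{Randol} proved results of this kind for dilates of analytic curves, and Chaika and Hubert~\cite{CH} studied circles on translation surfaces.

On a nilmanifold, one expects equidistribution to be decided on the largest torus factor. This is a theorem of Green~\cite{AGH} for one-parameter orbits, and of Shah~\cite{Shah} and Leibman~\cite{Leibman} for polynomial orbits. Bj\"orklund and Fish~\cite{BF} proved it for dilates of polynomial curves on Heisenberg nilmanifolds and conjectured it in general. Kra, Shah, and Sun~\cite{KSS} settled the conjecture, even for analytic curves. They deduced it from their main theorem, which gives equidistribution for curves with irrational tangents and $D$ derivatives almost everywhere, where $D$ depends on the group and the dilations. Later work treats Hausdorff limits of dilated definable sets~\cite{PS} and sparse points on dilated analytic curves in tori~\cite{Bersudsky}. To our knowledge, the regularity assumptions of~\cite{KSS} have been neither weakened nor shown to be necessary.

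We replace $D$ by the optimal exponent in every case (Theorem~\ref{thm:main}), and we replace analyticity by the optimal Gevrey class (Theorem~\ref{thm:gevrey}). Some definitions are needed before these results can be stated.

\subsection{Dilations and the associated measures}
Let $G$ be a nontrivial, connected, simply connected nilpotent Lie group with Lie algebra $\lieg$. Let $\Gamma$ be a lattice in $G$, and let $\mu$ be the Haar probability measure on $X=G/\Gamma$. We write $\lambda$ for Lebesgue measure and $\ee(y)=e^{2\pi iy}$.

Let $V$ be a finite dimensional real vector space. A \emph{family of dilations} is a family of linear maps
\[
\rho_t=\sum_{i=0}^d t^iB_i\colon V\to\lieg .
\]
Put $\Phi_t=\exp\circ\rho_t$. For a measurable curve $\phi\colon(0,1)\to V$ and $x_0\in X$, define $\mu_t=\mu_{\phi,x_0,t}$ by
\[
\int_X f\,d\mu_t=\int_0^1 f\bigl(\Phi_t(\phi(u))x_0\bigr)\,du\qquad(f\in C(X)).
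\]
The family $(\mu_t)$ \emph{equidistributes} if $\mu_t\to\mu$ in the weak$^*$ topology as $t\to\infty$.

In~\cite{KSS}, the subgroup $\Gamma$ may have a nontrivial identity component $\Gamma^0$. That setting is contained in ours: our $G$ is their $G/\Gamma^0$, and our $V$ is the Lie algebra of their $G$.

\subsection{The abelianization and the tangent condition}
The \emph{abelianization} of $X$ is the torus $\bar X=G/[G,G]\Gamma$. We view a character $\chi$ of $\bar X$ as a function on $X$, and define $d\chi\in\lieg^*$ by $\chi(\exp(y)x)=\ee(d\chi(y))\chi(x)$. Set
\[
L_\chi(v)=\bigl(d\chi(B_1v),\dots,d\chi(B_dv)\bigr)\qquad(v\in V).
\]
Call $v$ \emph{irrational} if $L_\chi(v)\neq0$ for all $\chi\ne1$. We assume throughout that irrational vectors exist, and then almost every vector is irrational. The \emph{tangent condition} of~\cite{KSS} is
\begin{equation}\label{eq:T}
\phi'(u)\text{ is irrational for almost every }u\in(0,1).\tag{T}
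\end{equation}

Let $\cF$ be the countable set of ideals $\lief\neq\lieg$, including $0$, that are rational with respect to $\Gamma$. For a rational ideal $\lief$ we put $F=\exp\lief$, so that $X_\lief=G/F\Gamma$ is a nilmanifold for the group $G/F$. See~\cite[Chapter~II]{Rag} for the basic facts on rational subgroups.

\subsection{The critical exponent of a family of dilations}
By the \emph{velocity} of a path $g$ in $G$ we mean $g'g^{-1}\in\lieg$. The velocity of $\Phi_t\circ\phi$ is $\omega_t(\phi,\phi')$, where
\begin{equation}\label{eq:omega}
\omega_t(y,v)=\sum_{j\geq0}\frac{(\ad\rho_ty)^j\rho_tv}{(j+1)!}\qquad(y,v\in V).
\end{equation}
This is polynomial in $(t,y)$ and linear in $v$. For $\lief\in\cF$, let $\deg_\lief(y,v)$ be the degree in $t$ of $\omega_t(y,v)\bmod\lief$, the zero polynomial having degree $0$. Since $\lief+[\lieg,\lieg]$ is a proper rational subspace, some $\chi\neq1$ has $d\chi(\lief)=0$. Also $d\chi(\omega_t(y,v))=d\chi(\rho_tv)$. Hence
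\begin{equation}\label{eq:pos}
\deg_\lief(y,v)\geq1\quad\text{whenever $v$ is irrational.}
\end{equation}
For a submanifold $S\subset V$, and for a smooth map $\sigma\colon Q\to V$ on an open square $Q\subset\R^2$ centered at the origin, put
\[
\deg_\lief S=\max_{y\in S,\ v\in T_yS}\deg_\lief(y,v),\qquad
\deg_\lief\partial_j\sigma=\max_{p\in Q}\deg_\lief\bigl(\sigma(p),\partial_j\sigma(p)\bigr).
\]

\begin{definition}\label{def:r}
The \emph{critical exponent} of $(X,\rho)$ is
\[
r=r(X,\rho)=\max_{\lief,\,\sigma}\ \frac{\deg_\lief\partial_2\sigma}{\deg_\lief\partial_1\sigma},
\]
where $\lief\in\cF$, and $\sigma\colon Q\to V$ ranges over the real analytic maps for which $\partial_1\sigma(0,0)$ is irrational.
\end{definition}

Thus $r$ compares the rate at which the curves $u\mapsto\sigma(u,w)$ are pulled apart with the rate at which they are stretched. The degrees are bounded, so the maximum exists and is rational. Taking $\sigma(u,w)=(u+w)v$ shows that $r\geq1$.

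\subsection{Equidistribution of dilated curves of critical regularity}
Let $\lieg=\lieg_1\supset\dots\supset\lieg_\kappa\supset\lieg_{\kappa+1}=0$ be the lower central series, with $\lieg_\kappa\ne0$. Let $D_k$ be the degree of $\rho_t\bmod\lieg_{k+1}$, and set
\[
D=\max\{D_{k_1}+\dots+D_{k_n}\colon k_1+\dots+k_n\leq\kappa\}.
\]
The main theorem of Kra, Shah, and Sun~\cite[Theorem~1.3]{KSS} states that $(\mu_t)$ equidistributes if $\phi^{(D)}$ exists almost everywhere and~\eqref{eq:T} holds.

For noninteger $s$, the class $C^s$ consists of the maps whose derivative of order $\lfloor s\rfloor$ is locally H\"older with exponent $s-\lfloor s\rfloor$. For real $s\geq1$, a measurable curve is \emph{almost $C^s$} if for every $\eps>0$ it agrees with some $C^s$ curve outside a set of measure $\eps$. Such a curve has an approximate derivative almost everywhere, and this is the meaning of $\phi'$ in~\eqref{eq:T}. For an integer $k\geq1$, a measurable curve is almost $C^k$ if and only if it is approximately differentiable of order $k$ almost everywhere~\cite{LT}. In particular, $\phi$ is almost $C^k$ if $\phi^{(k)}$ exists almost everywhere.

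A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi$ on $[0,1]$ that vanishes exactly at $0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r=r(X,\rho)$.
\begin{enumerate}
\item If $\phi$ is almost $C^r$ and satisfies~\eqref{eq:T}, then $(\mu_{\phi,x_0,t})$ equidistributes, uniformly in $x_0\in X$.
\item Suppose that $r>1$, and write $r=k+\alpha$ with $k$ an integer and $0<\alpha\leq1$. Let $x_0\in X$, and let $\varpi$ be a modulus with $\limsup_{\ell\to0}\varpi(\ell)/\ell^\alpha=\infty$. Then there is a $C^k$ curve $\phi\colon[0,1]\to V$ satisfying~\eqref{eq:T} and
\[
\abs{\phi^{(k)}(u)-\phi^{(k)}(u')}=O\bigl(\varpi(\abs{u-u'})\bigr),
\]
such that $(\mu_{\phi,x_0,t})$ does not equidistribute.
\end{enumerate}
\end{theorem}

Taking $\varpi(\ell)=\ell^\alpha\log(1/\ell)$ near $0$ gives one counterexample that is $C^s$ for all $s<r$. When $r=1$, the first part assumes only the approximate derivative that is needed to formulate~\eqref{eq:T}.

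The next result shows that Theorem~\ref{thm:main} contains~\cite[Theorem~1.3]{KSS}, and evaluates $r$ for the usual dilations. The \emph{Engel length} of $\lieg$ is the least $n$ such that $(\ad y)^n=0$ for all $y\in\lieg$.

\begin{theorem}\label{thm:values}
We always have $r\leq D$. Moreover:
\begin{enumerate}
\item If $V=\lieg$ and $\rho_tv=t^mv$ with $m\geq1$, then $r$ is the Engel length of $\lieg$.
\item If $V$ is a nilpotent Lie algebra and every $\rho_t$ is a homomorphism, then
\[
r=\max\Bigl\{\frac{\deg(\rho_tz\bmod\lief)}{\deg(\rho_tv\bmod\lief)}\colon\lief\in\cF,\ z\in V,\ v\text{ irrational}\Bigr\}.
\]
In particular, $r=\kappa$ for the dilations of a Carnot group, and $r=1$ for $\rho_t=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ on $\R^n/\Z^n$ with all $a_i\geq1$.
\item Every rational number $r\geq1$ occurs for $X=\R/\Z$.
\end{enumerate}
\end{theorem}

For comparison, $D=m\kappa$ in case~(1), and $D=\max a_i$ for the diagonal dilations. Even for $\rho_tv=tv$ one can have $r<D$ (Remark~\ref{rem:engel}). For Carnot dilations, on the other hand, the exponent $D=\kappa$ turns out to be sharp.

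The exponent $r$ is forced by curves that are stretched unusually slowly. For an individual curve, less may suffice.

\begin{theorem}\label{thm:individual}
Let $s\geq1$, and let $\phi$ be an almost $C^s$ curve satisfying~\eqref{eq:T}. Suppose that
\begin{equation}\label{eq:individual}
s\deg_\lief\bigl(\phi(u),\phi'(u)\bigr)\geq\deg_\lief V\quad\text{for all $\lief\in\cF$ and almost all $u$.}
\end{equation}
Then $(\mu_{\phi,x_0,t})$ equidistributes, uniformly in $x_0\in X$.
\end{theorem}

So one derivative is always enough if $(\phi,\phi')$ avoids, almost everywhere, a fixed countable union of proper algebraic subsets of $V\times V$. For example, let $G$ be the three dimensional Heisenberg group, let $\rho_tv=tv$, and write $\phi=(x,y,z)$ with $z$ the central coordinate. Then $r=2$, but differentiability almost everywhere suffices if~\eqref{eq:T} holds and $xy'-x'y\neq0$ almost everywhere.

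\subsection{Equidistribution of dilated Gevrey curves}
We next ask when~\eqref{eq:T} is necessary, and when equidistribution can be read off from $\bar X$. A smooth curve belongs to the \emph{Gevrey class} $\cG^s$ if on every compact subinterval it satisfies $\abs{\phi^{(m)}}\leq C^{m+1}(m!)^s$ for some $C$ and all $m\geq0$. The analytic curves form the class $\cG^1$.

\begin{theorem}\label{thm:gevrey}
Suppose that $\rho_0(V)\subset[\lieg,\lieg]$, and fix $x_0\in X$. Consider the following statements about a curve $\phi$:
\begin{itemize}
\item[(a)] $(\mu_t)$ equidistributes on $X$;
\item[(b)] the projections of the $\mu_t$ equidistribute on $\bar X$;
\item[(c)] $\phi$ satisfies~\eqref{eq:T}.
\end{itemize}
Then:
\begin{enumerate}
\item For $\phi\in\cG^2$, the three statements are equivalent.
\item Let $V=\lieg$, let $\rho_t$ be multiplication by $t$ or a Carnot dilation, and let $s>2$. There is a curve in $\cG^s$ for which \textup{(b)} holds and \textup{(c)} fails. If $G$ is not abelian, it can be chosen so that \textup{(a)} fails as well.
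\end{enumerate}
\end{theorem}

For analytic curves the first part is due to Kra, Shah, and Sun~\cite[Theorem~1.2]{KSS}, who also show that the assumption on $\rho_0$ cannot be omitted. By the second part, the criterion conjectured by Bj\"orklund and Fish does not extend to $C^\infty$ curves.

\section{Computation of the critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Write $\lieg_k=V_k\oplus\lieg_{k+1}$. The component of $\rho_t$ in $V_k$ has degree at most $D_k$, and a bracket of elements of $V_{k_1},\dots,V_{k_n}$ vanishes if $k_1+\dots+k_n>\kappa$. So, as in~\cite[Section~4]{KSS}, the polynomial~\eqref{eq:omega} has degree at most $D$. Together with~\eqref{eq:pos}, this gives $r\leq D$.

(1) Let $n$ be the Engel length. Then
\[
\omega_t(y,v)=\sum_{j=0}^{n-1}t^{m(j+1)}\frac{(\ad y)^jv}{(j+1)!}.
\]
Every positive degree lies between $m$ and $mn$, so $r\leq n$. Almost every $y$ is irrational and has $(\ad y)^{n-1}\neq0$. Fix such a $y$, choose $z$ with $(\ad y)^{n-1}z\neq0$, and put $\sigma(u,w)=(1+u)(y+wz)$. Since $[\sigma,\partial_1\sigma]=0$, we have $\deg_0\partial_1\sigma=m$. Evaluating at the origin gives $\deg_0\partial_2\sigma=mn$. Hence $r=n$.

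(2) Here $\omega_t(y,v)=\rho_t\tilde v$ with $\tilde v=\sum_j(\ad y)^jv/(j+1)!$, and $L_\chi(\tilde v)=L_\chi(v)$. So $r$ is at most the stated maximum. For the reverse inequality, take $\sigma(u,w)=\log(\exp(uv)\exp(wz))$. Then $\Phi_t\circ\sigma=\exp(u\rho_tv)\exp(w\rho_tz)$. Its velocity in $u$ is $\rho_tv$ everywhere, and its velocity in $w$ is $\rho_tz$ at the origin.

In a Carnot group, $\rho_t$ acts as $t^k$ on the $k$th layer, and almost every vector in the first layer is irrational. Taking $\lief=0$ and $z\neq0$ in the last layer gives $r=\kappa$.

For the diagonal dilations, let $h\in\Z^n\setminus\{0\}$ and $a=\max\{a_i\colon h_i\neq0\}$. Let $h'$ be obtained from $h$ by replacing the coordinates with $a_i\neq a$ by zero. For irrational $v$, the coefficient of $t^a$ in $h\cdot\rho_tv$ is $h'\cdot v\neq0$. Hence $\deg(h\cdot\rho_tv)\geq\deg(h\cdot\rho_tz)$ for all $z$. Every $\lief$ is cut out by such vectors $h$, so $r=1$.

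(3) Apply~(2) to $V=\R^2$ and $\rho_t(y_1,y_2)=t^by_1+t^Ny_2$, where $1\leq b\leq N$. This gives $r=N/b$.
\end{proof}

\begin{remark}\label{rem:engel}
It is well known that the Engel length can be smaller than $\kappa$. In the free $4$-step nilpotent Lie algebra on three generators, the last layer has dimension $18$. The span of the elements $(\ad y)^3v$ is a rational subspace of this layer. It is a linear image of the $30$-dimensional space $\Sym^3\R^3\otimes\R^3$, and the kernel contains the $15$-dimensional span of the tensors $y^3\otimes y$. So it has dimension at most $15$. The quotient by this subspace is a rational Lie algebra for which $\rho_tv=tv$ has $r=3$ and $D=4$.
\end{remark}

\section{Equidistribution at the critical exponent}

\subsection{Dilates of short arcs}
Following~\cite{KSS}, we prove equidistribution already for shrinking arcs, by finding extra invariance of the limit measures and inducting on quotients of $X$.

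Let $\gamma$ be a measurable curve in $V$ defined near $u_0$. A \emph{limit measure of $\gamma$ at $u_0$} is a weak$^*$ limit of measures
\begin{equation}\label{eq:arc}
f\longmapsto\frac1{\ell_n}\int_{u_0}^{u_0+\ell_n}f\bigl(\Phi_{t_n}(\gamma(u))x_n\bigr)\,du,
\end{equation}
where $x_n\in X$, $\ell_n\to0^+$, and $t_n\ell_n\to\infty$.

\begin{theorem}\label{thm:local}
Let $s\geq1$, and let $\phi$ be an almost $C^s$ curve satisfying~\eqref{eq:T}. Assume that $s\geq r$ or that~\eqref{eq:individual} holds. Then for almost every $u_0$, the only limit measure of $\phi$ at $u_0$ is $\mu$.
\end{theorem}

The proof is completed in Section~\ref{sec:invariance}. We first derive the global statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:individual}]
Let $f\in C(X)$ have integral zero, and take any sequences $t_n\to\infty$ and $x_n\in X$. Put $\ell_n=t_n^{-1/2}$ and $f_n(u)=f(\Phi_{t_n}(\phi(u))x_n)$, with $f_n=0$ outside $(0,1)$. For every interval $J\subset(0,1)$,
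\begin{equation}\label{eq:interval}
\int_Jf_n(u)\,du=\int_J\Bigl(\frac1{\ell_n}\int_{u_0}^{u_0+\ell_n}f_n(u)\,du\Bigr)du_0+O(\ell_n).
\end{equation}
By Theorem~\ref{thm:local} and weak$^*$ compactness, the inner average tends to $0$ for almost every $u_0$. So~\eqref{eq:interval} tends to $0$ by dominated convergence. The convergence is uniform in the base point because the $x_n$ were arbitrary.
\end{proof}

\begin{remark}
Since step functions are dense in $L^1$, one may replace $du$ by any probability density. The theorem then extends to $C^r$ maps $\phi$ from an open set in $\R^m$, with an absolutely continuous probability measure, provided that $L_\chi\circ D\phi\neq0$ almost everywhere for every $\chi\neq1$. Indeed, Fubini's theorem gives a direction in which the derivative of $\phi$ is almost everywhere irrational, and the result for curves applies on almost every line in that direction.
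\end{remark}

\subsection{Measures whose projections have extra invariance}
Where~\cite{KSS} uses the classification of ergodic measures, we use Mautner's argument (see~\cite{Moore}).

\begin{proposition}\label{prop:rigid}
Let $\nu$ be a probability measure on $X$. Suppose that for every $\lief\in\cF$, the projection of $\nu$ to $X_\lief$ is invariant under a nontrivial one-parameter subgroup of $G/F$. Then $\nu=\mu$.
\end{proposition}

\begin{proof}
The hypothesis passes to quotients. By induction on $\dim G$, we may assume that $\nu$ projects to Haar measure on $X_\lief$ for every nonzero rational ideal $\lief$; for $\lief=\lieg$ this is trivial.

The center $Z$ of $G$ is rational. The torus $\mathbb T=Z/(Z\cap\Gamma)$ acts on $X$, commutes with $G$, and has quotient $G/Z\Gamma$. Hence $\int_{\mathbb T}z\nu\,dz=\mu$. For continuous $\psi\geq0$ on $\mathbb T$, the measure $\int_{\mathbb T}\psi(z)\,z\nu\,dz$ therefore has a bounded density $h_\psi$ with respect to $\mu$. An element of $G$ that preserves $\nu$ fixes every $h_\psi$. The converse also holds, as one sees by letting $\psi$ run through an approximate identity.

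Among the $W\neq0$ such that $\exp(\R W)$ preserves $\nu$, choose one in $\lieg_j$ with $j$ as large as possible. We claim that $W$ is central. If not, there are $Y\in\lieg$ and $m\geq1$ such that $W'=(\ad W)^mY\neq0$ and $(\ad W)^{m+1}Y=0$. For $c\in\R$, the elements $a_n=\exp(m!\,c\,n^{-m}Y)$ tend to the identity, while
\[
\exp(nW)\,a_n\exp(-nW)\longrightarrow\exp(cW').
\]
The action on $L^2(\mu)$ is unitary and $\exp(nW)$ fixes $h_\psi$. Therefore
\[
\norm{\exp(cW')h_\psi-h_\psi}_2=\lim_{n\to\infty}\norm{a_nh_\psi-h_\psi}_2=0.
\]
So $\exp(\R W')$ preserves $\nu$. As $W'\in\lieg_{j+1}$, this contradicts the choice of $j$.

The closure of the image of $\exp(\R W)$ in $\mathbb T$ is a subtorus. Its Lie algebra $\lief$ is a nonzero, rational, central ideal. The measure $\nu$ is invariant under this subtorus and projects to Haar measure on $X_\lief$, so $\nu=\mu$.
\end{proof}

\section{Points at which limit measures gain invariance}\label{sec:invariance}

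Give each group $G/F$ a right invariant Riemannian metric. It descends to $X_\lief$, and $\dist(gx,g'x)\leq\dist(g,g')$. If a $C^1$ path $g\colon[0,\zeta]\to G/F$ has velocity within $\eps$ of $W$, then
\begin{equation}\label{eq:path}
\dist\bigl(g(\zeta),\exp(\zeta W)g(0)\bigr)\leq C_{W,\zeta}\,\eps.
\end{equation}
Indeed, the path $\tau\mapsto\exp((\zeta-\tau)W)g(\tau)$ joins these two points, and its velocity is $\Ad(\exp((\zeta-\tau)W))(g'g^{-1}-W)$.

\begin{proposition}\label{prop:invariance}
Let $\lief\in\cF$, let $s\geq1$, and let $b\geq1$ be an integer. Let $\gamma$ be a $C^s$ curve defined near $u_0$, with $\deg_\lief(\gamma,\gamma')\leq sb$ everywhere. Suppose that $\deg_\lief(\gamma(u_0),\gamma'(u_0))=b$, and that $u_0$ is a density point of
\[
K=\{u\colon\deg_\lief(\gamma(u),\gamma'(u))\leq b\}.
\]
Then the projection to $X_\lief$ of any limit measure of $\gamma$ at $u_0$ is invariant under a nontrivial one-parameter subgroup of $G/F$.
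\end{proposition}

\begin{proof}
Let $g_t(u)$ be the image of $\Phi_t(\gamma(u))$ in $G/F$. Its velocity has the form $\sum_{0\leq i\leq sb}t^iY_i(u)$, where the $Y_i$ are of class $C^{s-1}$. Put $W=Y_b(u_0)\neq0$.

Let $K'$ be the set of nonisolated points of $K$. It differs from $K$ by a countable set and contains $u_0$. If $b<i\leq sb$, which requires $s>1$, then $Y_i$ vanishes on $K$. Hence its Taylor polynomial of order $\lfloor s-1\rfloor$ at any point of $K'$ is zero, and $\abs{Y_i(u)}\leq C\dist(u,K')^{s-1}$ near $u_0$. For these $i$ and $t\geq1$ we have $t^{i-b}\leq t^{b(s-1)}$. Thus, near $u_0$,
\begin{equation}\label{eq:velocity}
\abs{t^{-b}g_t'(u)g_t(u)^{-1}-W}\leq\frac Ct+\abs{Y_b(u)-W}+C\bigl(t^b\dist(u,K')\bigr)^{s-1},
\end{equation}
where the last term is omitted if $s=1$.

Let $\nu$ be the projection of a limit of~\eqref{eq:arc}. Fix $\zeta>0$, and put $I_n=[u_0,u_0+\ell_n]$ and $\xi_n=\zeta t_n^{-b}$. Since $b\geq1$, we have $\xi_n=o(\ell_n)$. Since $u_0$ is a density point of $K'$, there are integers $M_n\to\infty$ with
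\[
M_n\,\lambda\bigl([u_0,u_0+2\ell_n]\setminus K'\bigr)=o(\ell_n).
\]
Let $J_n$ be the set of $u\in I_n$ such that $u+j\xi_n/M_n\in K'$ for all integers $0\leq j\leq M_n$. Then $\lambda(I_n\setminus J_n)=o(\ell_n)$.

For $u\in J_n$, every point of $[u,u+\xi_n]$ lies within $\zeta t_n^{-b}/M_n$ of $K'$. By~\eqref{eq:velocity}, the path $\tau\mapsto g_{t_n}(u+\tau t_n^{-b})$, $0\leq\tau\leq\zeta$, has velocity $W+o(1)$, uniformly in $\tau$ and in $u\in J_n$. By~\eqref{eq:path},
\[
\sup_{u\in J_n}\dist\bigl(g_{t_n}(u+\xi_n),\exp(\zeta W)g_{t_n}(u)\bigr)\longrightarrow0.
\]
Consequently, for $f\in C(X_\lief)$,
\[
\int f(\exp(\zeta W)x)\,d\nu(x)=\lim_{n\to\infty}\frac1{\ell_n}\int_{I_n}f\bigl(g_{t_n}(u+\xi_n)x_n\bigr)\,du=\int f\,d\nu,
\]
where the last equality uses $\xi_n=o(\ell_n)$.
\end{proof}

To obtain the bound $\deg_\lief(\gamma,\gamma')\leq rb$, we retract the curve into a submanifold that contains most of it. The submanifolds come from the following partition.

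\begin{proposition}\label{prop:strata}
For every $\lief\in\cF$, there is a finite partition of $V$ into embedded analytic submanifolds $S$ such that
\[
\deg_\lief S\leq r\deg_\lief(y,v)\quad\text{for all $y\in S$ and all irrational $v\in T_yS$.}
\]
\end{proposition}

\begin{proof}
For a submanifold $S$, a point $y\in S$, and $1\leq b\leq D$, consider the linear space
\[
\cE_b(y)=\{v\in T_yS\colon\deg_\lief(y,v)\leq b\}.
\]
Every semialgebraic set is a finite disjoint union of connected semialgebraic analytic submanifolds~\cite[Proposition~2.9.10]{BCR}. We claim that these can be chosen so that each function $\dim\cE_b$ is constant on each piece.

Argue by induction on the dimension. On a piece $S$ the functions $\dim\cE_b$ are semialgebraic. Partition $S$ according to their values, and split the resulting sets into connected semialgebraic analytic submanifolds. Those of dimension $\dim S$ are open in $S$, so they have the same tangent spaces as $S$ and have the required property. The induction hypothesis applies to the others. This proves the claim.

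Take such a partition of $V$. Let $S$ be a piece, let $v\in T_yS$ be irrational, and put $b=\deg_\lief(y,v)$ and $N=\deg_\lief S$. The spaces $\cE_b$ are the kernels of an analytic bundle map of constant rank, so they form an analytic subbundle of $TS$. Extend $v$ to an analytic section $\Xi$ of this subbundle over a connected neighborhood $U$ of $y$ in $S$.

For every $\chi\neq1$, the analytic map $L_\chi\circ\Xi$ is nonzero at $y$. So $\Xi$ is irrational almost everywhere in $U$. Likewise, since $S$ is connected, almost every $y'\in S$ has a tangent vector $z$ with $\deg_\lief(y',z)=N$. Choose $y'\in U$ with both properties, and an analytic curve $c$ in $U$ with $c(0)=y'$ and $c'(0)=z$. For small $u$ and $w$, let $\sigma(u,w)$ be the image of $c(w)$ under the time $u$ map of the flow of $\Xi$. Then $\sigma$ is analytic, $\partial_1\sigma(0,0)$ is irrational,
\[
\deg_\lief\partial_1\sigma\leq b,\qquad\text{and}\qquad\deg_\lief\partial_2\sigma=N.
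\]
Definition~\ref{def:r} now gives $N\leq rb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\lief\in\cF$. If $s\geq r$, use the partition of Proposition~\ref{prop:strata}. If instead~\eqref{eq:individual} is assumed, use the partition with the single piece $V$. Choose $C^s$ curves $\phi_j$ such that the sets $\{\phi=\phi_j\}$ cover almost all of $(0,1)$. Consider the countably many sets
\[
E=\{u\colon\phi(u)=\phi_j(u)\in S,\ \deg_\lief(\phi_j(u),\phi_j'(u))=b\},
\]
indexed by $j$, a piece $S$, and an integer $b$. Almost every $u_0$ belongs to one of these sets, is a density point of it, and has $\phi'(u_0)=\phi_j'(u_0)$ irrational. In the second case we may also assume that the inequality~\eqref{eq:individual} holds at $u_0$. By~\eqref{eq:pos}, $b\geq1$.

Let $\pi$ be a smooth retraction of a neighborhood of $\phi(u_0)$ onto its intersection with $S$. Put $\gamma=\pi\circ\phi_j$, a $C^s$ curve in $S$ defined near $u_0$. There $\gamma=\phi$ on $E$, and $\gamma'=\phi_j'$ at the nonisolated points of $E$. In particular, $\phi'(u_0)$ is tangent to $S$. By Proposition~\ref{prop:strata} or by~\eqref{eq:individual},
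\[
\deg_\lief(\gamma,\gamma')\leq\deg_\lief S\leq sb.
\]
So Proposition~\ref{prop:invariance} applies to $\gamma$. As $u_0$ is a density point of $E$, the curves $\gamma$ and $\phi$ have the same limit measures at $u_0$.

The set $\cF$ is countable. Hence, for almost every $u_0$, all limit measures of $\phi$ at $u_0$ satisfy the hypothesis of Proposition~\ref{prop:rigid}, and so they equal $\mu$.
\end{proof}

\section{Necessity of the tangent condition}

Here we prove Theorem~\ref{thm:gevrey}(1). The values of a $\cG^2$ function on a compact set of flat points can be covered by $o(\log(1/\eps))$ sets of diameter $\eps$. For linear phases, it is classical that such thin sets obstruct Fourier decay, by Dirichlet's theorem; compare Kahane~\cite{Kahane}. For polynomial phases we use high moments and the following positivity statement. A related lower bound, for the weight $dt/t$, is due to Bardestani and Mallahi-Karai~\cite{BM}.

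\begin{lemma}\label{lem:positive}
For every $d\geq1$ there is $c\in(0,1)$ such that every real polynomial $P$ of degree at most $d$ with $P(0)=0$ satisfies
\[
\int_0^1\cos(2\pi P(\tau))\,\tau^{c-1}\,d\tau\geq0.
\]
\end{lemma}

\begin{proof}
Write $P(\tau)=\sum_{i=1}^da_i\tau^i$ and $A(T)=\sum_i\abs{a_i}T^i$. If $A(1)\leq1/6$, the integrand is positive. Otherwise choose $R<1$ with $A(R)=1/6$. The integral over $[0,R]$ is at least $R^c/(2c)$.

Put $\Psi(T)=\int_0^T\ee(P(\tau))\,d\tau$. Van der Corput's lemma (see~\cite[Lemma~1]{BF}) gives $\Psi(T)=O_d(TA(T)^{-1/d})$. For $T\geq R$ we have $A(T)\geq T/(6R)$, and so $\Psi(T)=O_d(T(R/T)^{1/d})$. For $c\leq1/(2d)$, integration by parts yields
\[
\Abs{\int_R^1\ee(P(\tau))\tau^{c-1}d\tau}\leq\abs{\Psi(1)}+\abs{\Psi(R)}R^{c-1}+\int_R^1\abs{\Psi(\tau)}\tau^{c-2}d\tau\leq C_dR^c,
\]
with $C_d$ independent of $c$. It remains to take $c\leq1/(2C_d)$.
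\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}(1)]
Theorem~\ref{thm:main}(1) shows that (c) implies (a), and (a) clearly implies (b). Suppose that (c) fails. Then for some $\chi\neq1$, the derivative of $\psi=L_\chi\circ\phi$ vanishes on a set of positive measure. All derivatives of $\psi$ of positive order vanish at the nonisolated points of this set, and hence on some compact $K\subset(0,1)$ with $\lambda(K)>0$. Since $d\chi\circ\rho_0=0$, we have $\int\chi\,d\mu_t=\chi(x_0)I(t)$, where
\[
I(t)=\int_0^1\ee(P_u(t))\,du,\qquad P_u(t)=\sum_{i=1}^d\psi_i(u)t^i.
\]
We show that $I(t)$ does not tend to $0$.

Let $n$ be large. If $u,u'\in K$ and $\abs{u-u'}\leq1/n$, then Taylor's formula gives, for all $m\geq1$,
\[
\abs{\psi(u)-\psi(u')}\leq C^{m+1}m!\,n^{-m}\leq C(Cm/n)^m.
\]
For $m=\lfloor n/(eC)\rfloor$ this is exponentially small in $n$.

The gaps of $K$ have summable lengths, so only $o(n)$ of them are longer than $1/n$. Cut $K$ at these gaps. Adding empty pieces if necessary, we obtain $k=k_n$ pieces, where $k\to\infty$ and $k=o(n)$. Two points of one piece can be joined within $K$ by at most $2n+1$ steps of length at most $1/n$. So there is $c_1>0$ such that, for large $n$, the oscillation of $\psi$ on each piece is at most $e^{-c_1n}$.

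Put $T=e^{c_1n/(2d)}$, take $c$ from Lemma~\ref{lem:positive}, and consider
\begin{align*}
M&=\int_0^1\abs{I(T\tau)}^{2k}\,c\tau^{c-1}d\tau\\
&=\int_{[0,1]^{2k}}\int_0^1\cos\Bigl(2\pi\sum_{j=1}^k(P_{u_j}-P_{u_j'})(T\tau)\Bigr)c\tau^{c-1}d\tau\,d\mathbf u\,d\mathbf u'.
\end{align*}
By the lemma, the inner integral is always nonnegative. Suppose that $\mathbf u,\mathbf u'\in K^k$, and that each piece contains as many of the $u_j$ as of the $u_j'$. Then the phase is $O(kT^de^{-c_1n})=o(1)$, so the inner integral is at least $1/2$. There are at most $\binom{2k-1}{k}\leq4^k$ possibilities for the numbers of the $u_j$ in the pieces. By the Cauchy--Schwarz inequality, the pairs just described have measure at least $\lambda(K)^{2k}4^{-k}$. Therefore
\[
M\geq\tfrac12\bigl(\lambda(K)/2\bigr)^{2k}.
\]
If we had $\abs{I(t)}\leq\lambda(K)/4$ for all $t\geq T_0$, then
\[
M\leq(T_0/T)^c+\bigl(\lambda(K)/4\bigr)^{2k}.
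\]
These bounds are incompatible for large $n$, because $T$ grows exponentially in $n$, while $k=o(n)$ and $k\to\infty$. So (b) fails.
\end{proof}

\section{Less regularity does not suffice}

Both of our examples are built on a Cantor set of positive measure. The next lemma takes care of its gaps. We use the standard facts that, for $s>1$, the class $\cG^s$ is an algebra containing compactly supported bump functions, and containing the function $\vartheta$ that equals $\exp(-u^{-1/(s-1)})$ for $u>0$ and $0$ otherwise (see~\cite[Chapter~1]{Rodino}).

\begin{lemma}\label{lem:gaps}
Let $K\subset[0,1]$ be compact, let $\phi_0\colon[0,1]\to V$ be $C^1$, let $v$ be irrational, and let $s>1$. There is a smooth function $\beta$ on $[0,1]$, of class $\cG^s$, such that $\beta=\beta'=0$ on $K$ and $\phi_0'+\beta'v$ is irrational almost everywhere outside $K$.
\end{lemma}

\begin{proof}
Let $(a_j,b_j)$ be the components of $(0,1)\setminus K$, and put
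\[
\beta_0(u)=\sum_j2^{-j}\vartheta(u-a_j)\vartheta(b_j-u).
\]
The products satisfy Gevrey bounds on $[0,1]$ that are uniform in $j$. So $\beta_0\in\cG^s$, and $\beta_0=\beta_0'=0$ on $K$. On each $(a_j,b_j)$ the function $\beta_0$ is analytic and nonconstant, so $\beta_0'\neq0$ almost everywhere there. For fixed $\chi\neq1$, the sets
\[
\{u\colon\beta_0'(u)\neq0,\ L_\chi(\phi_0'(u))+\eps\beta_0'(u)L_\chi(v)=0\}\qquad(\eps\in\R)
\]
are disjoint, so all but countably many are null. Choose $\eps$ outside these exceptions for all $\chi$, and take $\beta=\eps\beta_0$.
\end{proof}

\subsection{Curves below the critical exponent}
The idea is to move a curve, on each arc of length about $t^{-b}$, by about $t^{-N}$ in a direction that is stretched by $t^N$. This biases its image in $X$, at a cost that is negligible in any norm weaker than that of $C^{N/b}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
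Let $\lief$ and $\sigma\colon Q\to V$ attain the maximum in Definition~\ref{def:r}. Put $b=\deg_\lief\partial_1\sigma$ and $N=\deg_\lief\partial_2\sigma=rb$. We make equidistribution fail on $X_\lief$, where we keep the notation $x_0$ and $\mu$. Let $g_t(u,w)$ be the image of $\Phi_t(\sigma(u,w))$ in $G/F$.

Choose $p\in Q$ at which the coefficient $W$ of $t^N$ in $\omega_t(\sigma,\partial_2\sigma)\bmod\lief$ is nonzero. Fix $c>0$ such that $a=\exp(cW)$ acts nontrivially on $X_\lief$. There is a real $1$-Lipschitz function $f$ on $X_\lief$ with $\abs f\leq1$, $\int f\,d\mu=0$, and $f\circ a\neq f$. Put $f^*=\max(f,f\circ a)$, and define $\delta\in(0,1/10]$ by
\[
10\delta=\int f^*\,d\mu=\frac12\int\abs{f-f\circ a}\,d\mu.
\]
The velocity of $\tau\mapsto g_t(u,w+\tau t^{-N})$, $0\leq\tau\leq c$, tends uniformly to $W$ as $t\to\infty$ and $(u,w)\to p$. By~\eqref{eq:path} and the definition of $b$, there is a closed square $R\subset Q$ about $p$ on which, for all large $t$,
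\begin{align}
\dist\bigl(g_t(u,w+ct^{-N}),a\,g_t(u,w)\bigr)&\leq\delta,\label{eq:across}\\
\dist\bigl(g_t(u,w),g_t(u',w)\bigr)&\leq Ct^b\abs{u-u'}.\label{eq:along}
\end{align}
After translating and rescaling the variables, which changes $c$ and $C$ but not $a$, we may assume that $R=[0,1]^2$. Fix $\eta>0$ such that $f$ and $f\circ a$ oscillate by at most $\delta$ on sets of diameter at most $2C\eta$.

List the nontrivial characters of $\bar X$ as $\chi_1,\chi_2,\dots$. Let $\Sigma_n\subset R$ be the zero set of $L_{\chi_n}\circ\partial_1\sigma$, an analytic map that is not identically zero. Call $w\in(0,1)$ \emph{good} if $[0,1]\times\{w\}$ meets each $\Sigma_n$ in a finite set. Almost every $w$ is good. For a function $h$ on $[0,1]$, write
\[
\norm h=\max_{0\leq j\leq k}\norm{h^{(j)}}_\infty+\sup_{u\neq u'}\frac{\abs{h^{(k)}(u)-h^{(k)}(u')}}{\varpi(\abs{u-u'})}.
\]
Let $K_0=[0,1]$, let $h_0$ be a good constant in $(2/5,3/5)$, and let $\eps_0=1/10$.

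\begin{claim}\label{claim:steps}
For $n\geq1$ there are smooth functions $h_n\colon[0,1]\to(0,1)$, finite unions of closed intervals $K_n\subset K_{n-1}$, and numbers $t_n\geq n$ and $\eps_n>0$ such that:
\begin{enumerate}
\item[(i)] $\lambda(K_n)>1-\delta$, and on $K_n$ the function $h_n$ has zero derivative and good values;
\item[(ii)] $\norm{h_n-h_{n-1}}\leq2^{-n}\min(\eps_0,\dots,\eps_{n-1})$;
\item[(iii)] if $h$ is continuous and $\norm{h-h_n}_\infty\leq\eps_n$, then the graph of $h$ over $K_n$ misses $\Sigma_n$, and
\[
\int_{K_n}f\bigl(g_{t_n}(u,h(u))x_0\bigr)\,du>3\delta.
\]
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that stage $n-1$ is complete. Put $\iota=(\lambda(K_{n-1})-1+\delta)/3$, so that $0<\iota\leq\delta/3$. Fix a smooth $\theta\colon\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on a closed interval of length $1-\iota$.

For good $w$, the curve $u\mapsto\sigma(u,w)$ is analytic and satisfies~\eqref{eq:T}. Apply Theorem~\ref{thm:main}(1) on each component of $K_{n-1}$. Since $\lambda(K_{n-1})>9/10$, for all large $t$ we obtain
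\begin{equation}\label{eq:fstar}
\int_{K_{n-1}}f^*\bigl(g_t(u,h_{n-1}(u))x_0\bigr)\,du>9\delta.
\end{equation}
Put $\ell=\eta t^{-b}$, and cut $K_{n-1}$ into intervals $J$ of lengths between $\ell$ and $2\ell$. Let $u_J$ be the left endpoint of $J$, and let $w$ be the value of $h_{n-1}$ on $J$. Choose $j\in\{0,1\}$ such that $f\circ a^j$ and $f^*$ agree at $g_t(u_J,w)x_0$. By~\eqref{eq:along}, these two functions differ by at most $2\delta$ at $g_t(u,w)x_0$ for all $u\in J$. By~\eqref{eq:across},
\[
f\bigl(g_t(u,w+jct^{-N})x_0\bigr)\geq f^*\bigl(g_t(u,w)x_0\bigr)-3\delta\qquad(u\in J).
\]
Good values are dense. Hence there is $\tau_J$ with $\abs{\tau_J}\leq2ct^{-N}$ such that $w+\tau_J$ is good and
\begin{equation}\label{eq:gain}
f\bigl(g_t(u,w+\tau_J)x_0\bigr)\geq f^*\bigl(g_t(u,w)x_0\bigr)-4\delta\qquad(u\in J).
\end{equation}
Define
\[
q(u)=\sum_J\tau_J\,\theta\Bigl(\frac{u-u_J}{\lambda(J)}\Bigr).
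\]
Since $t^{-N}=(\ell/\eta)^r$, we have $\norm{q^{(i)}}_\infty\leq C_n\ell^{r-i}$ for $0\leq i\leq k+1$, with $C_n$ independent of $t$. So for $\abs{u-u'}=\Delta$, the concavity and monotonicity of $\varpi$ give
\[
\abs{q^{(k)}(u)-q^{(k)}(u')}\leq2C_n\ell^\alpha\min(1,\Delta/\ell)\leq2C_n\frac{\ell^\alpha}{\varpi(\ell)}\,\varpi(\Delta).
\]
By the assumption on $\varpi$, the norm $\norm q$ tends to $0$ along some sequence $t\to\infty$. Take $t_n\geq n$ from this sequence, so large that $h_n=h_{n-1}+q$ satisfies~(ii).

In each $J$, keep the closed interval of length $(1-\iota)\lambda(J)$ on which the bump equals $1$. Over these intervals the graph of $h_n$ meets $\Sigma_n$ at finitely many points. Remove open intervals about these points, of total length at most $\iota$, and call the remaining set $K_n$. Then $\lambda(K_{n-1}\setminus K_n)\leq2\iota$, so (i) holds. By~\eqref{eq:fstar} and~\eqref{eq:gain}, the integral in (iii) with $h=h_n$ exceeds $9\delta-2\iota-4\delta>3\delta$. Both conditions in (iii) are open in the uniform norm, which gives $\eps_n$.
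\end{proof}

By (ii), the $h_n$ converge in $C^k$ to a function $h\colon[0,1]\to(0,1)$ with $\norm h<\infty$ and $\norm{h-h_n}_\infty\leq\eps_n$ for all $n$. The set $K=\bigcap_nK_n$ has measure at least $1-\delta$. Since $k\geq1$, we have $h'=0$ on $K$.

Put $\phi_0(u)=\sigma(u,h(u))$. For $u\in K$, the vector $\phi_0'(u)=\partial_1\sigma(u,h(u))$ is irrational by~(iii). Lemma~\ref{lem:gaps} therefore gives a curve $\phi=\phi_0+\beta v$ that satisfies~\eqref{eq:T} and agrees with $\phi_0$ on $K$. Its $k$th derivative is $\partial_2\sigma(u,h(u))h^{(k)}(u)$ plus a $C^1$ function, so it has the required modulus of continuity. Finally, by~(iii),
\[
\int f\,d\mu_{\phi,x_0,t_n}>3\delta-\lambda(K_n\setminus K)-\lambda([0,1]\setminus K)\geq\delta
\]
for all $n$, whereas $\int f\,d\mu=0$.
\end{proof}

\subsection{Curves of Gevrey order greater than two}
We construct a measure on a line whose Fourier transform decays, but which correlates with a nilflow. We then realize it as the distribution of the critical values of a Gevrey function. The use of random Cantor sets to obtain Fourier decay goes back to Salem~\cite{Salem}.

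\begin{proof}[Proof of Theorem~\ref{thm:gevrey}(2)]
Choose an irrational $v$ with $\rho_tv=tv$, and put $a_z=\exp(zv)$. By Green's theorems~\cite{AGH}, the flow $(a_z)$ on $X$ is uniquely ergodic, and its eigenfunctions factor through $\bar X$. If $G$ is abelian, put $f=0$. Otherwise choose a real $f\in C(X)$, not identically zero, with $\abs f\leq1/2$ and with zero mean on every fiber of $X\to\bar X$. In both cases the spectral measure of $f$ has no atoms.

We need the uniform Wiener--Wintner estimate (compare~\cite{Robinson})
\begin{equation}\label{eq:WW}
\eps(T):=\sup_{x\in X,\ \xi\in\R}\Abs{\frac1T\int_0^Tf(a_zx)\ee(\xi z)\,dz}\longrightarrow0\quad\text{as }T\to\infty.
\end{equation}
To see it, average the integral over shifts in $[0,H]$, and apply the Cauchy--Schwarz inequality and unique ergodicity. This gives
\[
\limsup_{T\to\infty}\eps(T)^2\leq\frac1{H^2}\int_0^H\!\!\int_0^H\abs{\langle f\circ a_z,f\circ a_{z'}\rangle}\,dz\,dz',
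\]
and the right side tends to $0$ as $H\to\infty$ by Wiener's lemma.

Since $s>2$, we can choose $s_0>1$ and $0<\eta'<\eta<1$ with $s_0+1/\eta'\leq s$. For $n\geq1$ put
\[
\delta_n=\exp(-2^{\eta n}),\qquad t_n=n/\delta_n.
\]
Then $\sum_{j\geq n}\delta_j=O(\delta_n)$ and $t_n\delta_{n+1}\to0$. For $y\in\R$, let $p_{n,y}$ be the probability measure on $[y,y+\delta_n]$ whose density at $z$ is proportional to $1+f(a_{t_nz}x_0)$. Write $\hat p(\xi)=\int\ee(\xi z)\,dp(z)$ and $\Lambda(\xi)=\int_0^1\ee(\xi z)\,dz$. By~\eqref{eq:WW} and unique ergodicity, uniformly in $y$ and $\xi$,
\begin{align}
\hat p_{n,y}(\xi)&=\ee(\xi y)\Lambda(\xi\delta_n)+O(\eps(n)),\label{eq:phat}\\
\int f(a_{t_nz}x_0)\,dp_{n,y}(z)&=\int f^2\,d\mu+o(1).\label{eq:pcorr}
\end{align}

We attach random points $y_\bw$ to the finite binary words $\bw$. Write $\bw^-$ for $\bw$ with its last letter deleted, and put $y_\emptyset=0$. Given the points for all words of length less than $n$, choose the $y_\bw$ with $\abs\bw=n$ independently, with laws $p_{n,y_{\bw^-}}$. Let $\nu_n$ be the average of the point masses at these $2^n$ points. Along every infinite word the points converge. Let $\nu$ be the distribution of the limit when the letters are given by fair coin tosses. The limit lies within $O(\delta_{n+1})$ of the point of level $n$.

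\begin{claim}\label{claim:random}
Almost surely, $\hat\nu(\xi)\to0$ as $\abs\xi\to\infty$, and
\[
\int f(a_{t_nz}x_0)\,d\nu(z)\longrightarrow\int f^2\,d\mu.
\]
\end{claim}

\begin{proof}
Let $t_n\leq\xi\leq t_{n+1}$. Then $\hat\nu(\xi)-\hat\nu_{n+1}(\xi)=O(t_{n+1}\delta_{n+2})=o(1)$. Conditionally on the levels up to $n-1$, the number $\hat\nu_{n+1}(\xi)$ is an average of $2^{n-1}$ independent variables bounded by $1$. By~\eqref{eq:phat}, the mean of each has the form
\[
\int\hat p_{n+1,z}(\xi)\,dp_{n,y}(z)=\Lambda(\xi\delta_{n+1})\,\hat p_{n,y}(\xi)+O(\eps(n+1)).
\]
As $\abs{\Lambda(\xi\delta_n)}\leq1/n$, this is $O(1/n+\eps(n)+\eps(n+1))$.

By Hoeffding's inequality, $\hat\nu_{n+1}(\xi)$ deviates from its conditional mean by more than $1/n$ with probability at most $4\exp(-c2^n/n^2)$, for an absolute $c>0$. The interval $[t_n,t_{n+1}]$ contains $\exp(O(2^{\eta n}))$ points of $n^{-1}\Z$. Since $\eta<1$, the Borel--Cantelli lemma shows that almost surely, for all large $n$, no such deviation occurs at any of these points. The measure $\nu$ has compact support, so $\hat\nu$ is Lipschitz. This proves the first assertion, since $\abs{\hat\nu}$ is even.

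In the second assertion we may replace $\nu$ by $\nu_n$, because $t_n\delta_{n+1}\to0$. The integral is then an average of $2^n$ conditionally independent bounded variables, with means given by~\eqref{eq:pcorr}. Hoeffding's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

Fix points $y_\bw$ for which the conclusions of the claim hold. Put $\gamma_n=2^{-n}n^{-2}$ and $J_\emptyset=[0,1]$. For $\abs\bw=n-1$, remove from $J_\bw$ the open middle interval of length $\gamma_n$, leaving $J_{\bw0}$ and $J_{\bw1}$. The resulting Cantor set $K$ has measure $1-\pi^2/12>0$. The intervals of level $n$ are at least $\gamma_n$ apart, and each carries the fraction $2^{-n}$ of $\lambda(K)$.

By convolving indicator functions with a rescaled $\cG^{s_0}$ bump, choose for $\abs\bw=n$ a function $\theta_\bw$ that equals $1$ on $J_\bw$, vanishes outside its $\gamma_n/3$-neighborhood, and satisfies $\abs{\theta_\bw^{(m)}}\leq C^{m+1}(m!)^{s_0}\gamma_n^{-m}$ for all $m$. Define
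\[
h=\sum_{n\geq1}\ \sum_{\abs\bw=n}(y_\bw-y_{\bw^-})\,\theta_\bw.
\]
The terms of level $n$ have disjoint supports and coefficients at most $\delta_n$. Since $\eta'<\eta$, we have $\delta_n=O(e^{-n}\exp(-\gamma_n^{-\eta'}))$. Also $x^m\exp(-x^{\eta'})\leq C^m(m!)^{1/\eta'}$ for all $x>0$. Therefore
\[
\abs{h^{(m)}}\leq C^{m+1}(m!)^{s_0}\sum_n\delta_n\gamma_n^{-m}\leq C_1^{m+1}(m!)^{s_0+1/\eta'},
\]
and $h\in\cG^s$. By construction $h'=0$ on $K$, and $h$ maps $\lambda|_K$ to $\lambda(K)\nu$.

Apply Lemma~\ref{lem:gaps} to $\phi_0=hv$, and let $\phi=(h+\beta)v\in\cG^s$. Since $\phi'=0$ on $K$, statement (c) fails. On each gap of $K$ the tangent condition holds, so Theorem~\ref{thm:main}(1) applies there. Summing over the gaps, we find that for all $\psi\in C(X)$,
\[
\int\psi\,d\mu_t=\lambda(K)\int\psi(a_{tz}x_0)\,d\nu(z)+(1-\lambda(K))\int\psi\,d\mu+o(1).
\]
For a character $\psi=\chi\neq1$, the right side is $\lambda(K)\chi(x_0)\hat\nu(t\,d\chi(v))+o(1)$, which tends to $0$. So (b) holds. For $\psi=f$ and $t=t_n$, it tends to $\lambda(K)\int f^2\,d\mu$. If $G$ is not abelian, this is positive while $\int f\,d\mu=0$, and so (a) fails.
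\end{proof}

\end{document}
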